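\documentclass[11pt]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\K}{\mathbb K}
\newcommand{\g}{\mathfrak g}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cX}{\mathcal X}
\newcommand{\Zqh}{\widehat{\Z[q]}}
\newcommand{\hA}{\widehat{\cA}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rev}{\operatorname{rev}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ch}{\operatorname{ch}}
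\newcommand{\val}{\operatorname{val}}
\newcommand{\qd}{\mathsf d}
\newcommand{\alt}{\mathsf A}
\newcommand{\bn}{\mathbf n}
\newcommand{\ba}{\mathbf a}
\newcommand{\bk}{\mathbf k}
\newcommand{\al}{\alpha}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ot}{\otimes}

\begin{document}

\title[A state sum for the unified quantum invariants]{A state sum construction of the unified quantum invariants of integral homology spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Habiro and L\^e proved that, for every simple Lie algebra, the Witten-Reshetikhin-Turaev (WRT) invariants of an integral homology sphere are the values at roots of unity of one element of the cyclotomic completion $\Zqh$. We give a short proof of their theorem. The element is the sum of an explicit series, obtained by applying Gaussian traces on the quantum group to the $R$-matrix state sum of a surgery link. The terms are Laurent polynomials with integer coefficients. The series converges because, near each root of unity, the vanishing of the linking numbers turns its terms into high finite differences of polynomials.
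\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

The purpose of this paper is to give a short proof of the theorem of Habiro and L\^e \cite{HL} that the WRT invariants of an integral homology sphere $M$, for a simple complex Lie algebra $\g$, are unified by an element $J_M$ of
\[
\Zqh=\varprojlim_n \Z[q]/((q;q)_n),\qquad (q;q)_n=(1-q)\cdots(1-q^n).
\]
The case $\g=sl_2$ is due to Habiro \cite{Ha3}. We follow the definitions of \cite{HL}, but use none of its results.

\subsection{The WRT invariant}\label{s.wrt}
Let $X\supset Y$ be the weight and root lattices of $\g$, and $X_+$ the set of dominant weights. Let $W$ be the Weyl group, $\Phi_+$ the set of positive roots, $\al_i$ the simple roots, and $\rho$ the half-sum of $\Phi_+$. The inner product is normalized so that $d_\al=(\al,\al)/2$ is $1$ for short roots. Put $D=|X/Y|$ and $q=v^2$.

For a framed oriented link $L$, let $J_L(\lambda_1,\dots,\lambda_m)\in\Z[v^{\pm1/D}]$ be its quantum invariant, with the components colored by the simple modules $V_{\lambda_i}$, $\lambda_i\in X_+$. The $0$-framed unknot gives the quantum dimension $\qd(\lambda)$. Raising the framing of a component of color $V_\lambda$ by one multiplies $J_L$ by $\theta_\lambda=q^{(\lambda,\lambda+2\rho)/2}$. Let $O_\pm$ be the unknot with framing $\pm1$.

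Let $\zeta$ be a root of unity, and let $\ev$ be the substitution $v^{1/D}=\zeta$. A finite sum $\Omega=\sum c_\lambda V_\lambda$ with $c_\lambda\in\C[v^{\pm1}]$ is a {\em strong Kirby color} at $\zeta$ if the following hold.
\begin{itemize}
\item $\ev J_L(\Omega,\dots,\Omega)$ is invariant under changes of orientation and handle slides.
\item For $\mu_i\in X_+\cap Y$, the value $\ev J_L(\Omega,\mu_2,\dots,\mu_m)$ is invariant under slides over the first component.
\item $\ev J_{O_\pm}(\Omega)\neq0$.
\end{itemize}
Such a color defines an invariant $\tau_M(\Omega)$ of closed oriented $3$-manifolds \cite{RT}.

An integral homology sphere $M$ is the result of surgery on a link with zero linking numbers and framings $\ve_1,\dots,\ve_m\in\{\pm1\}$. Throughout the paper, $L=L_1\cup\dots\cup L_m$ is such a link with its framings changed to $0$. By definition,
\begin{equation}\label{e.wrt}
\tau_M(\Omega)=\sum_{\lambda_1,\dots,\lambda_m}\omega_{\ve_1}(\lambda_1)\cdots\omega_{\ve_m}(\lambda_m)\,\ev J_L(\lambda_1,\dots,\lambda_m),
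\qquad
\omega_\pm(\lambda)=\frac{\ev(c_\lambda\theta_\lambda^{\pm1})}{\ev J_{O_\pm}(\Omega)}.
\end{equation}

Let $r$ be the order of $\xi=\zeta^{2D}$, and let $\Omega^\g=\sum\qd(\lambda)V_\lambda$, summed over the $\lambda$ whose coordinates in the fundamental weights lie in $[0,2rD)$. When $\Omega^\g$ is a strong Kirby color at $\zeta$, we write $\xi\in\mathcal Z_\g$ and $\tau^\g_M(\xi)=\tau_M(\Omega^\g)$. A priori this number depends on $\zeta$. The set $\mathcal Z_\g$ contains the roots of unity at which the WRT invariant is classically defined, in particular all those of large order divisible by $\max d_\al$ (see \cite[Section 2]{Le2}). Keeping only the terms with $\lambda\in Y$ gives the projective invariant $\tau_M^{P\g}$.

\subsection{The cyclotomic completion}
Elements of $\Zqh$ have values and Taylor expansions at all roots of unity. We use two results of Habiro \cite[Theorems 5.2 and 6.3]{Ha1}.
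\begin{itemize}
\item[(H1)] An element of $\Zqh$ is determined by its Taylor expansion at $1$.
\item[(H2)] An element of $\Zqh$ that vanishes at infinitely many roots of unity of prime power order is zero.
\end{itemize}
Put $\cA=\Z[v^{\pm1}]$ and $\hA=\varprojlim\cA/((q;q)_n)=\Zqh\oplus v\Zqh$. This is the cyclotomic completion of $\Z[v]$, so (H1) holds for it too. Since $\pm(q;q)_n$ is monic, divisibility by it can be tested over $\C$. This gives a convergence criterion.
\begin{itemize}
\item[(H3)] A series with terms in $\cA$ converges in $\hA$ if, at each root of unity $v=\eta$, the orders of vanishing of its terms tend to infinity.
\end{itemize}

\subsection{Main result}
The following contains Theorem 1.1 of \cite{HL}, as well as its extension there to $\tau^{P\g}$ and to all strong Kirby colors.

\begin{theorem}[Habiro--L\^e]\label{t.main}
Let $\g$ be a simple Lie algebra and $M$ an integral homology sphere. There is a unique $J_M\in\Zqh$ such that $J_M(\xi)=\tau^\g_M(\xi)$ for all $\xi\in\mathcal Z_\g$. In particular, $J_M$ is a topological invariant. Moreover, $J_M(\zeta^{2D})=\tau_M(\Omega)$ for every root of unity $\zeta$ and every strong Kirby color $\Omega$ at $\zeta$.
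\end{theorem}

\subsection{Outline of the construction}
\subsubsection{First step: a convergent series}
We write $L$ as a closed braid and expand the $R$-matrices. The states are grouped into finite sums $x_N$, which lie in the $m$-th tensor power of the quantum group. With two explicit linear forms $\cT_\pm$, we set
\begin{equation}\label{e.JM}
J_M=\sum_N(\cT_{\ve_1}\ot\dots\ot\cT_{\ve_m})(x_N).
\end{equation}
Each term lies in $\cA$ for simple reasons. By (H3), convergence is then a question over $\C$, to be answered at one root of unity at a time. There it comes down to the fact that $\sum_a(-1)^a\binom na P(a)=0$ for a polynomial $P$ of degree less than $n$.

\subsubsection{Second step: specialization}
The Taylor expansion of \eqref{e.JM} at $q=1$ is a Gaussian integral of $J_L$ over the colors. This yields a formula for the effect of surgery on one component. By (H1) the formula holds in $\hA$, so it can be evaluated at any root of unity. The result is \eqref{e.wrt}.

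\subsection{Relation to earlier work}
Several ideas come from \cite{HL}: the twist forms $\cT_\pm$, the even part, the mixed integral form, the treatment of one component at a time, and above all the use of a lattice halfway between the forms of Lusztig and of De Concini and Procesi. In \cite{HL} that lattice is a Hopf algebra over an extension of $\cA$, and it controls both integrality and convergence. Here it is needed only for convergence, and only as an algebra over a ring of complex power series.

Separating the two questions, and settling the second by finite differences, removes most of the machinery. We do not need the refined Kirby calculus \cite{Ha2}, the generation of bottom tangles by the Borromean tangle, the quantum Killing form and its integral duality, the divisibility theorem of \cite{BCL}, or the centers of completed integral forms. The noncommutative grading of \cite{HL} is replaced by a parity count and by L\^e's earlier integrality theorem for links \cite{Le1}. We do not recover the finer results of \cite{HL} on universal invariants of bottom tangles.

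Gaussian integration over colors and its comparison with Gauss sums go back to Rozansky \cite{Ro1} and L\^e \cite{Le2}; see also the Laplace transform of \cite{BBL}. Rozansky \cite{Ro2} analyzed the $sl_2$ state sum near $q=1$ as a perturbation of an exactly solvable one. Garoufalidis and Wheeler \cite{GW} expand the $sl_2$ state sum of a knot at all roots of unity and identify the result by its expansion at $q=1$. Lemma \ref{l.central} is a variant of the centrality theorem of De Concini and Kac \cite{DK}. For a closely related twist of the even part, see \cite{LTV}.

\subsection{Organization of the paper}
Section \ref{s.qg} recalls the quantum group and introduces the lattices. Section \ref{s.twist} constructs $\cT_\pm$. In Section \ref{s.state} we prove that the state sum converges. Section \ref{s.gauss} expresses $\cT_\pm$ as Gaussian integrals, and Section \ref{s.spec} completes the proof of Theorem \ref{t.main}.

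\section{Quantized enveloping algebras}\label{s.qg}

In this section we list the standard facts that we use, and attach to each root of unity an algebra $\cX$ with a supply of almost central elements.

\subsection{Standard facts}
The conventions are those of \cite{Ja}, whose $q$ is our $v$. Put $v_\al=v^{d_\al}$ and $q_\al=v_\al^2$. A subscript $i$ stands for $\al_i$. The Hopf algebra $U$ over $\Q(v)$ has generators $E_i,F_i,K_\gamma$ ($\gamma\in Y$) and a triangular decomposition $U\cong U^-\ot U^+\ot U^0$. Writing $|x|\in Y$ for the weight of $x$, we have
\[
K_\gamma x=v^{(\gamma,|x|)}xK_\gamma,\qquad
\Delta E_i=E_i\ot1+K_i\ot E_i,\qquad
\Delta F_i=F_i\ot K_i^{-1}+1\ot F_i .
\]
Elements of $U^0$ are functions on $X$, by $K_\gamma(\mu)=v^{(\gamma,\mu)}$. Let $p\colon U\to U^0$ be the projection given by the counits of $U^\pm$, and put
\[
p^\mu(x)=p(x)(\mu),\qquad \tr^\lambda(x)=\operatorname{Tr}_{V_\lambda}(K_{-2\rho}x).
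\]

The algebra $U$ is graded by $Y/2Y$, with $\deg E_i=0$ and $\deg F_i=\deg K_i=\al_i$. The part of degree $0$ is the {\em even part} $U^\ev$. It is spanned by the $yxK_\gamma$ with $y\in U^-$, $x\in U^+$ and $\gamma\in|y|+2Y$. A superscript $\ev$ denotes intersection with $U^\ev$. The braid automorphisms $T_i$ act on both gradings by simple reflections, so they preserve $U^\ev$. They satisfy $T_iE_i=-F_iK_i$ and $T_iF_i=-K_i^{-1}E_i$.

\subsubsection{The pairing}
See \cite[Chapter 6]{Ja} and \cite{Ta}. There is a bilinear pairing of $U^-U^0$ with $U^+U^0$ such that
\[
(y,xx')=(\Delta y,x'\ot x),\qquad (yy',x)=(y\ot y',\Delta x),\qquad (Sy,Sx)=(y,x),
\]
\begin{equation}\label{e.double}
xy=\sum(y_{(1)},x_{(1)})\,(Sy_{(3)},x_{(3)})\;y_{(2)}x_{(2)} .
\end{equation}
For $y\in U^-$ and $x\in U^+$ one has $(yK_\beta,xK_\gamma)=v^{-(\beta,\gamma)}(y,x)$, which is zero unless $|x|+|y|=0$. Also $(y,x)=(\rev y,\rev x)=(x^\dagger,y^\dagger)$. Here $\rev$ reverses words in the $E_i$ or in the $F_i$, and $\dagger$ is the anti-automorphism that exchanges $E_i$ with $F_i$ and fixes $K_\gamma$.

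The operator $\partial_i$ (resp.\ $\partial_i'$) on $U^-$ sends a word in the $F_j$ to the sum of the words obtained by deleting one letter $F_i$, with coefficients $v^{(\al_i,\beta)}$, where $-\beta$ is the weight of the part to the left (resp.\ right) of that letter. With $c_i=(F_i,E_i)=-(v_i-v_i^{-1})^{-1}$,
\begin{equation}\label{e.partial}
\begin{gathered}
E_iy=yE_i-c_iK_i\,\partial_iy+c_i\,\partial_i'y\,K_i^{-1},\\
(y,E_ix)=c_i(\partial_iy,x),\qquad (y,xE_i)=c_i(\partial_i'y,x).
\end{gathered}
\end{equation}

\subsubsection{PBW bases}
See \cite{Lu} and \cite[Chapter 8]{Ja}. Let $U^\pm_\cA$ be the $\cA$-algebras generated by the divided powers of the $E_i$, resp.\ $F_i$. Let $\cA[K]$ be the $\cA$-span of the $K_\gamma$. Both $U_\cA^\pm\cA[K]$ are Hopf algebras. They generate Lusztig's form $U_\cA=U_\cA^-U_\cA^+U_\cA^0$, where $U^0_\cA$ consists of $\cA$-valued functions on $X$. The algebra $U_\cA$ preserves a free $\cA$-lattice in $V_\lambda$ spanned by weight vectors.

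A reduced word $(i_1,\dots,i_t)$ for the longest element of $W$, where $t=|\Phi_+|$, gives root vectors $E_\al=T_{i_1}\cdots T_{i_{k-1}}E_{i_k}$, and likewise $F_\al$. For simple roots these are the generators. Put
\[
e_\al=(v_\al-v_\al^{-1})E_\al,\qquad f_\al=(v_\al-v_\al^{-1})F_\al,\qquad \tilde f_\al=f_\al K_\al .
\]
For $\bn\in\N^{\Phi_+}$, monomials are ordered by decreasing $k$. The monomials $E^{(\bn)}$, $F^{(\bn)}$ in divided powers are $\cA$-bases of $U_\cA^\pm$. We have $e^\bn=\{\bn\}!\,E^{(\bn)}$ and $f^\bn=\{\bn\}!\,F^{(\bn)}$, where $\{\bn\}!=\prod_\al\prod_{k=1}^{n_\al}(v_\al^k-v_\al^{-k})$. Moreover,
\begin{equation}\label{e.orth}
(F^{(\bn)},e^{\bn'})=(f^\bn,E^{(\bn')})\ \text{ is a unit of $\cA$ if $\bn=\bn'$, and is $0$ otherwise.}
\end{equation}

\subsubsection{The braiding}\label{s.braiding}
See \cite[Chapters 7 and 8]{Ja}. The quasi-$R$-matrix is an ordered product $\Theta=\prod_\al\Theta_\al$, where
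\begin{equation}\label{e.theta}
\Theta_\al^{\pm1}=\sum_{n\ge0}\frac{v_\al^{\pm n}}{(q_\al^{\pm1};q_\al^{\pm1})_n}\,f_\al^n\ot e_\al^n .
\end{equation}
Let $\cD$ act by $v^{(\mu,\mu')}$ on tensors of weights $\mu,\mu'$. With both strands oriented upward, a positive crossing acts by $\mathrm{flip}\circ\cD\,\Theta^{-1}$, and a negative crossing by $\Theta\,\cD^{-1}\circ\mathrm{flip}$. In both cases the $f_\al$ act on the overstrand.

The invariant of a closed braid is the trace of the braid operator composed with $K_{-2\rho}$ on every strand. If the leftmost strand, of color $V_\lambda$, is left open, the corresponding partial trace is a scalar. It equals the invariant divided by $\qd(\lambda)$.

\subsection{Two integral forms}
Let $\cV^+$ and $\cV^-$ be the $\cA$-spans of the $e^\bn$ and of the $f^\bn$. Put
\[
\cV=\cV^-\cV^+\cA[K],\qquad \cM=U_\cA^-\cV^+\cA[K].
\]
Thus $\cV\subset\cM\subset U_\cA$. The first is the form of De Concini and Procesi \cite{DP}.

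\begin{lemma}\label{l.forms}
Both $\cV^\pm\cA[K]$ are closed under product and coproduct. Both $\cV$ and $\cM$ are algebras, and $\cV$ is stable under the $T_i^{\pm1}$.
\end{lemma}

\begin{proof}
By \eqref{e.orth}, $\cV^\pm$ is the lattice dual to $U_\cA^\mp$. This gives the first statement, and shows that $\cV^\pm$ does not depend on the reduced word. Now \eqref{e.double} gives $\cV^+\cV^-\subset\cV$ and $\cV^+U_\cA^-\subset\cM$, so $\cV$ and $\cM$ are algebras.

Choose reduced words $(i,i_2,\dots,i_t)$ and $(i_2,\dots,i_t,j)$ for the longest element. Apart from $E_i$ and $F_i$, the root vectors of the first are the images under $T_i$ of those of the second. Since $T_i^{\pm1}e_i$ and $T_i^{\pm1}f_i$ lie in $\cV$, the last statement follows.
\end{proof}

\subsection{The twisted product}
Define a bilinear form on $Y$ by letting $\la\al_i,\al_j\ra$ be $(\al_i,\al_j)$, $d_i$ or $0$ for $i<j$, $i=j$ or $i>j$. Then $\la\beta,\gamma\ra+\la\gamma,\beta\ra=(\beta,\gamma)$. The integer $\la\al_i,\al_j\ra$ is divisible by $d_i$ and by $d_j$. If $\al=\sum k_i\al_i$ is a root, then $d_\al$ divides each $k_id_i$, because $\al/d_\al$ is a coroot. Hence
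\begin{equation}\label{e.div}
\la\al,\beta\ra,\ \la\beta,\al\ra,\ (\al,\mu)\in d_\al\Z\qquad(\al\in\Phi_+,\ \beta\in Y,\ \mu\in X).
\end{equation}
We give $U$ a second associative product,
\[
x*y=v^{\la|x|,|y|\ra}xy .
\]
Its purpose is to remove signs at roots of unity of even order.

\subsection{The algebra $\cX$}\label{s.local}
Fix a root of unity $\eta$, and put $\xi=\eta^2$. Let $\pi$ be a formal variable, and set
\[
R=\C[[\pi]],\qquad \K=\C((\pi)),\qquad h=\pi^2,\qquad v=\eta e^{h/2}.
\]
Let $\val$ be the $\pi$-adic valuation. When we work {\em at $\eta$}, we extend the scalars of $U$ to $\K$, and those of $\cV$ and $\cV^\pm$ to $R$, without changing notation.

Let $\cU$ consist of the finite sums $\sum F^{(\bn)}E^{(\bn')}\varphi_{\bn,\bn'}$ in which each $\varphi_{\bn,\bn'}\in U^0$ is $R$-valued on $X$. It is an algebra containing $U_\cA$, since translates of $R$-valued functions are $R$-valued. Define
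\[
\cX=\sum_{a\in\Z}\bigl(\pi^a\cV^\ev\cap\pi^{-a}\cU\bigr).
\]
This is a $Y$-graded $R$-algebra for both products, and $\cV^\ev\subset\cX\subset\cU$. In particular,
\begin{equation}\label{e.trbound}
\tr^\lambda(\cX)\subset R,\qquad p^\mu(\cX)\subset R\qquad(\lambda\in X_+,\ \mu\in X).
\end{equation}
Let $r_\al$ be the order of $\xi^{d_\al}$.

\begin{lemma}\label{l.central}
Let $\al\in\Phi_+$ and $r=r_\al$, and let $g$ be $e_\al$ or $\tilde f_\al$.

(a) For homogeneous $x\in\cV^\ev$, one has $g^rx\equiv v^{r(|g|,|x|)}xg^r\pmod{h\cV}$.

(b) The element $z=\pi^{-1}g^{*r}$ lies in $\cX$, and $z*x-x*z\in\pi\cX$ for all $x\in\cX$.

(c) One has $K_{\pm2r\al}\in1+\pi\cX$.
\end{lemma}

\begin{proof}
Put $u=g^r$. Since $v_\al^r-v_\al^{-r}\in hR$, we have $u\in\cV^\ev\cap h\cU$.

(a) Up to sign, $g$ is the image of some $e_i$ under braid automorphisms. By Lemma \ref{l.forms} we may assume $g=e_i$. Congruences below are modulo $h$ times $\cV$ or a tensor power of $\cV$. Let $\chi(\beta)=\eta^{r(\al_i,\beta)}\in\{\pm1\}$, so that $uK_\beta\equiv\chi(\beta)K_\beta u$. The $q$-binomial theorem gives
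\begin{equation}\label{e.prim}
\Delta u\equiv u\ot1+K_i^r\ot u .
\end{equation}
Both $u$ and $S^{-1}u$ pair with $\cV^-\cA[K]$ into $hR$. So \eqref{e.double} and \eqref{e.prim} give, for $y\in\cV^-$,
\[
uy\equiv\sum(y_{(1)},K_i^r)\,y_{(2)}u=yu .
\]
This proves (a) for the even elements of the form $yK_\gamma$.

It remains to show that $c(x)=ux-\chi(|x|)xu$ lies in $h\cV^+$ for homogeneous $x\in\cV^+$. We use induction on $|x|$. If $|x|\in\N\al_i$, then $c(x)=0$. Otherwise write $\Delta x=\sum x'K_{|x''|}\ot x''$ with homogeneous $x',x''\in\cV^+$. By \eqref{e.prim},
\[
\Delta c(x)\equiv\sum c(x')K_{|x''|}\ot x''+\sum K_i^rx'K_{|x''|}\ot c(x'').
\]
By induction, $(yy',c(x))\in hR$ whenever $y,y'\in U_\cA^-$ have nonzero weights. Such products span the relevant weight space of $U_\cA^-$, because $|x|+r\al_i$ is not a multiple of a simple root. Hence $c(x)\in h\cV^+$ by \eqref{e.orth}.

(b) The power $g^{*r}$ is a unit times $u$, so $z\in\pi^{-1}\cV^\ev\cap\pi\cU$. By (a) and \eqref{e.div}, the map $x\mapsto u*x-x*u$ sends $\cV^\ev$ to $h\cV^\ev$. It also sends $\cU$ to $h\cU$. Hence it sends $\cX$ to $h\cX$.

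(c) By \eqref{e.div}, $K_{\pm2r\al}-1\in\cV^\ev\cap h\cU\subset\pi\cX$.
\end{proof}

\section{Twist forms}\label{s.twist}

In this section we define $\cT_\pm$ by a formula, and show that they are integral on $\cM^\ev$ and bounded on $\cX$.

\subsection{Definition and integrality}
Each $\tr^\lambda$ is a linear form $\psi$ with the property
\begin{equation}\label{e.qtrace}
\psi(uu')=q^{(\rho,|u'|)}\psi(u'u)\qquad\text{for homogeneous }u,u'\in U^\ev .
\end{equation}

\begin{proposition}\label{p.twist}
There are linear forms $\cT_\pm\colon U^\ev\to\Q(v)$ satisfying \eqref{e.qtrace} such that
\begin{equation}\label{e.T}
\cT_\pm(yxK_{2\beta\pm|y|})=B_\pm(y,x)\,q^{\mp(\beta,\beta-2\rho)/2}\qquad(y\in U^-,\ x\in U^+,\ \beta\in Y).
\end{equation}
Here $B_\pm$ are bilinear forms with $B_\pm(1,1)=1$ that take values in $\cA$ on $U_\cA^-\times\cV^+$ and on $\cV^-\times U_\cA^+$. In particular, $\cT_\pm(\cM^\ev)\subset\cA$.
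\end{proposition}

\begin{proof}
Put $\Gamma(\gamma)=v^{-(\gamma,\gamma)/4}$, and define $\mathsf t_+\colon U\to\Q(v^{1/2})$ by
\[
\mathsf t_+(yxK_\gamma)=(y,x)\,\Gamma(\gamma+\nu),\qquad \nu=-|y| .
\]
We claim that $\mathsf t_+(uu')=\mathsf t_+(u'u)$. It suffices to check this when $u$ is a generator. For $u=K_\beta$ it holds because $\mathsf t_+$ vanishes in nonzero weights. For $u=E_i$ and $u'=yxK_\gamma$ we may assume $|x|=\nu-\al_i$. By \eqref{e.partial},
\[
\mathsf t_+(E_iyxK_\gamma)=\bigl[(y,E_ix)-c_i(\partial_iy,x)\bigr]\Gamma(\gamma+\nu)
+c_i(\partial_i'y,x)\,v^{-(\al_i,\nu-\al_i)}\,\Gamma(\gamma+\nu-2\al_i).
\]
The bracket vanishes. The last term is $v^{(\al_i,\gamma)}(y,xE_i)\Gamma(\gamma+\nu)=\mathsf t_+(yxK_\gamma E_i)$. The case $u=F_i$ follows, since $\mathsf t_+$ is invariant under $\dagger$.

The bar automorphism of $U$ fixes $E_i,F_i$ and inverts $v,K_\gamma$. It gives a second trace $\mathsf t_-(u)=\overline{\mathsf t_+(\bar u)}$. Put
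\[
\cT_\pm(u)=v^{\pm(\rho,\rho)}\,\mathsf t_\pm(K_{-2\rho}u).
\]
Then \eqref{e.qtrace} and \eqref{e.T} hold, with $B_+(y,x)=(y,x)$ and $B_-(y,x)=\overline{(\bar y,\bar x)}$.

By definition, $\overline{\partial_i\bar y}=v^{-(\al_i,\nu-\al_i)}\partial_i'y$. So \eqref{e.partial} and induction on $\nu$ show that $B_-(y,x)$ equals $(y,\rev x)=(\rev y,x)$ times a unit of $\cA$ depending only on $\nu$. Since $\rev$ preserves $U_\cA^\pm$, the integrality of $B_\pm$ follows from \eqref{e.orth}.
\end{proof}

\subsection{Boundedness}
We work at a root of unity $\eta$.

\begin{lemma}\label{l.cartan}
Suppose $\varphi=\sum_{\beta\in Y}c_\beta K_{2\beta}$ has coefficients in $\pi^aR$, and its values on $X$ lie in $\pi^bR$. Then for every $\mu_0\in X$,
\[
\val\sum_\beta c_\beta\,q^{(\beta,\mu_0)\mp(\beta,\beta)/2}\ \ge\ (a+b)/2 .
\]
\end{lemma}

\begin{proof}
Translating $\varphi$, we may assume $\mu_0=0$. Partition $Y$ into classes $C$ according to the character $\mu\mapsto\xi^{(\beta,\mu)}$ of $X$. Two elements of a class differ by some $\beta_0=\sum k_i\al_i$ with $\xi^{k_id_i}=1$ for all $i$. Then $\xi^{\la\beta_0,\beta_0\ra}=1$ by \eqref{e.div}, so $\xi^{(\beta,\beta)/2}$ is constant on each class.

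Expand $\varphi(\mu)=\sum c_\beta\,\xi^{(\beta,\mu)}e^{h(\beta,\mu)}$ in powers of $\pi$. Distinct characters of $X$ are linearly independent over the polynomial functions. Separating characters and degrees in $\mu$, we get $h^k\sum_{\beta\in C}c_\beta(\beta,\mu)^k\in\pi^bR$ for all $C$, $k$ and $\mu$. Powers of linear forms span the homogeneous polynomials. So for $P$ homogeneous of degree $k$,
\[
\val\sum_{\beta\in C}c_\beta P(\beta)\ge\max(a,b-2k)\ge(a+b)/2-k .
\]
Apply this to $P=(\beta,\beta)^j$. It shows that every term in the expansion of $\sum_{\beta\in C}c_\beta e^{\mp h(\beta,\beta)/2}$ has valuation at least $(a+b)/2$.
\end{proof}

\begin{proposition}\label{p.bound}
One has $\cT_\pm(\cX)\subset R$.
\end{proposition}

\begin{proof}
Let $x\in\pi^a\cV^\ev\cap\pi^{-a}\cU$. Write $x=\sum f^\bn e^{\bn'}K_{\pm|f^\bn|}\,\varphi_{\bn,\bn'}$ with even $\varphi_{\bn,\bn'}\in U^0$. By \eqref{e.T},
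\[
\cT_\pm(x)=\sum B_\pm(f^\bn,e^{\bn'})\,\cT_\pm(\varphi_{\bn,\bn'}).
\]
Put $s=\val\{\bn\}!$ and $s'=\val\{\bn'\}!$. The first factor has valuation at least $\max(s,s')$, by Proposition \ref{p.twist}. The element $\varphi_{\bn,\bn'}$ has coefficients in $\pi^aR$ and values in $\pi^{-a-s-s'}R$. By Lemma \ref{l.cartan}, the second factor has valuation at least $-(s+s')/2$.
\end{proof}

\section{The state sum}\label{s.state}

In this section we define the elements $x_N$ and prove that they tend to zero at every root of unity.

\subsection{States}\label{s.states}
Present $L$ as the closure of a braid, oriented upward. After Markov stabilizations, each component has writhe $0$. By conjugation, any prescribed component $L_k$ can be made to contain the leftmost bottom endpoint. Let $\sigma_c=\pm1$ be the sign of a crossing $c$, and let $C_{ij}$ be the set of crossings where $L_i$ passes over $L_j$. As the linking matrix is zero,
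\begin{equation}\label{e.lk}
\sum_{c\in C_{ij}}\sigma_c=0\qquad\text{for all }i,j .
\end{equation}
On each component choose a bottom endpoint as base point, taking the leftmost one for $L_k$.

A {\em state} $\bn=(n_{c,\al})$ selects one term of \eqref{e.theta} for each crossing $c$ and each $\al\in\Phi_+$. Put $\nu_c=\sum_\al n_{c,\al}\al$. The state places a monomial in the $f_\al$, of weight $-\nu_c$, on the overstrand of $c$. It places a monomial in the $e_\al$, of weight $\nu_c$, on the understrand. Let $w_i(\bn)$ be the product, from right to left, of the monomials met along $L_i$ starting from its base point.

Call $\bn$ {\em balanced} if all $w_i(\bn)$ have weight $0$. Only balanced states contribute to the traces of Section \ref{s.braiding}. The {\em type} of $\bn$ is the family $N=(N_{i,j,\al})$ with $N_{i,j,\al}=\sum_{c\in C_{ij}}n_{c,\al}$. There are finitely many states of each type, and being balanced depends only on the type.

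Let $\bn$ be balanced, and start with a vector of weight $\mu_i$ at the base point of $L_i$. The weight on any edge of $L_i$ is $\mu_i$ plus an {\em offset}, which is a fixed integer combination of the $\nu_c$. The operators $\cD^{\pm1}$, and the operators $K_{-2\rho}$ at the endpoints other than base points, now act by scalars. In the exponent of their product, the terms $(\mu_i,\mu_j)$ cancel by \eqref{e.lk}. So the product has the form $v^{l+\sum(\gamma_i,\mu_i)}$, with $l\in\Z$ and $\gamma_i\in Y$ depending only on $\bn$. Define
\[
x(\bn)=v^l\prod_{c,\al}\frac{v_\al^{-\sigma_cn_{c,\al}}}{(q_\al^{-\sigma_c};q_\al^{-\sigma_c})_{n_{c,\al}}}\ \bigotimes_{i=1}^mK_{\gamma_i}w_i(\bn),
\]
and let $x_N$ be the sum of $x(\bn)$ over the balanced states of type $N$. Each denominator turns $f_\al^n$ into a unit times $F_\al^{(n)}$, so $x(\bn)$ is a tensor product of elements of $\cM$.

We compute the trace in Section \ref{s.braiding}, and evaluate the partial trace on a highest weight vector. This gives
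\begin{align}
J_L(\lambda_1,\dots,\lambda_m)&=\sum_N(\tr^{\lambda_1}\ot\dots\ot\tr^{\lambda_m})(x_N)\label{e.closed}\\
&=\qd(\lambda_k)\sum_N(\tr^{\lambda_1}\ot\dots\ot p^{\lambda_k}\ot\dots\ot\tr^{\lambda_m})(x_N).\label{e.open}
\end{align}
For fixed colors both sums are finite.

\subsection{Parity}
Let $w_i^*(\bn)$ be obtained from the word $w_i(\bn)$ by replacing each letter $f_\al$ by $\tilde f_\al$, and multiplying all letters with $*$. Put
\[
C_\al^\sigma(n)=\frac{q_\al^{-n(n-1)/2}}{(q_\al^{-\sigma};q_\al^{-\sigma})_n}.
\]

\begin{lemma}\label{l.parity}
For balanced $\bn$,
\begin{equation}\label{e.parity}
x(\bn)=q^{Q(\bn)}\prod_{c,\al}C_\al^{\sigma_c}(n_{c,\al})\ \bigotimes_{i=1}^mK_{2\beta_i(\bn)}\,w_i^*(\bn).
\end{equation}
Here $Q(\bn)$ is a fixed integer combination of the numbers $n_{c,\al}n_{c',\al'}\la\al,\al'\ra$ and $n_{c,\al}d_\al$, and $\beta_i(\bn)$ is a fixed element of $Y$ plus a fixed integer combination of the $\nu_c$. In particular, $x_N\in(\cM^\ev)^{\ot m}$.
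\end{lemma}

\begin{proof}
We rewrite $x(\bn)$ in terms of the $w_i^*(\bn)$ and the $C_\al^\sigma$, and collect the remaining power of $v$. We write $\equiv$ for equality modulo twice an expression of the form allowed for $Q$ or $\beta_i$.

Let $L_i$ have $m_i$ strands. They form a braid of writhe $0$ whose permutation is an $m_i$-cycle, so $m_i$ is odd. Hence the operators $K_{-2\rho}$ contribute $-(m_i-1)\rho\in Y$ to $\beta_i$. By \eqref{e.div} they contribute allowed terms to $Q$.

Consider a crossing with sign $\sigma$ and weight $\nu$. Let $\delta_1,\delta_2,\dots$ be the roots in its monomials, with repetition and from left to right. Rewrite the two monomials as $(\tilde f_{\delta_1}*\tilde f_{\delta_2}*\cdots)K_{-\nu}$ and $e_{\delta_1}*e_{\delta_2}*\cdots$. Together with the factors $v_\al^{-\sigma n}$, this produces the exponent
\[
\sum_{j<j'}(\delta_j,\delta_{j'})-\sigma\sum_jd_{\delta_j}-2\sum_{j<j'}\la\delta_j,\delta_{j'}\ra .
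\]
The terms of the last sum with $\delta_j=\delta_{j'}$ give the numerators of the $C_\al^\sigma$. What remains is $\equiv\la\nu,\nu\ra$.

Let $a$ and $b$ be the offsets of the incoming overstrand and understrand. The outgoing offsets are $a'=a-\nu$ and $b'=b+\nu$. It remains to account for $\cD^{\sigma}$, for $K_{-\nu}$, and for the factor $v^{\la\nu,a\ra-\la\nu,b\ra}$ that arises when the two monomials are multiplied onto the earlier ones with $*$.

{\em The part independent of the $\mu_i$.} These three factors contribute the exponent
\[
E=\begin{cases}(a',b')-\la a,\nu\ra-\la\nu,b\ra&\text{if }\sigma=1,\\
-(a,b)-\la a,\nu\ra-\la\nu,b\ra&\text{if }\sigma=-1.\end{cases}
\]
At a horizontal level of the braid with offsets $o_1,o_2,\dots$ from left to right, put $H=\sum_{j<j'}\la o_j,o_{j'}\ra$. Its increment $\delta H$ across the crossing is $\la b',a'\ra-\la a,b\ra$ if $\sigma=1$, and $\la a',b'\ra-\la b,a\ra$ if $\sigma=-1$. Expanding, we find
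\[
E-\delta H-\la\nu,\nu\ra=\begin{cases}2\la a',b\ra-2\la\nu,\nu\ra&\text{if }\sigma=1,\\ -2\la a,b'\ra&\text{if }\sigma=-1.\end{cases}
\]
So the crossing contributes $\la\nu,\nu\ra+E\equiv\delta H$ in all. The increments add up to $0$, since the offsets at the top and bottom of the braid agree.

{\em The part $(\gamma,\mu_i)$.} At a horizontal level, let $H_i$ be the sum, over the strands of $L_i$, of the total offset to the left of that strand. The possible passages of $L_i$ through a crossing are as follows.
\[
\begin{array}{c|cccc}
&\sigma=1,\text{ over}&\sigma=1,\text{ under}&\sigma=-1,\text{ over}&\sigma=-1,\text{ under}\\\hline
\text{contribution to }\gamma&b&a-\nu&-b-\nu&-a\\
\text{contribution to }\delta H_i&b+\nu&-a&-b&a-\nu
\end{array}
\]
In every column the difference is $\equiv\nu$, and again the increments add up to $0$. Hence $\gamma\equiv\sum\nu_c$, summed over all passages of $L_i$. As $\bn$ is balanced, this is twice the sum over the overpasses.
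\end{proof}

\subsection{Reordering almost central elements}

\begin{lemma}\label{l.reorder}
Let $\Lambda$ be a $\C$-algebra with a central nilpotent element $\pi$. Let $z_1,\dots,z_n\in\Lambda$ satisfy $[z_l,\Lambda]\subset\pi\Lambda$. Let $y_0,\dots,y_n\in\Lambda$, and fix any ordering of the indices $1,\dots,n$. Then there are $b_\bk\in\Lambda$, $\bk\in\N^n$, almost all zero, such that for all $\ba\in\N^n$,
\[
y_0z_1^{a_1}y_1\cdots z_n^{a_n}y_n=\sum_\bk b_\bk\prod_l\binom{a_l}{k_l}z_l^{a_l-k_l}.
\]
The product is taken in the fixed ordering, and terms with some $k_l>a_l$ are zero.
\end{lemma}

\begin{proof}
Put $g_l=\exp(s_lz_l)\in\Lambda[[s_1,\dots,s_n]]$. Since $\operatorname{ad}z_l$ is nilpotent, conjugation by $g_l$ preserves the polynomial ring $\Lambda[s]$.

For $j\ne l$, write $g_jz_lg_j^{-1}=z_l+\pi w$ with $w\in\Lambda[s_j]$. The commutator $c=g_jg_lg_j^{-1}g_l^{-1}$ equals $\exp(s_l(z_l+\pi w))\,g_l^{-1}$. It therefore satisfies
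\[
\partial c/\partial s_l=\pi c\,g_lwg_l^{-1},\qquad c|_{s_l=0}=1 .
\]
Solving by iteration, which stops because $\pi$ is nilpotent, gives $c\in\Lambda[s]$.

It follows that $y_0g_1y_1\cdots g_ny_n=P\prod_lg_l$ for some $P=\sum b_\bk s^\bk/\bk!\in\Lambda[s]$. Now compare the coefficients of $s^\ba/\ba!$.
\end{proof}

\subsection{Convergence}
Let $\cX_m\subset U^{\ot m}$ be the $R$-span of the tensor products of $m$ elements of $\cX$.

\begin{proposition}\label{p.conv}
At every root of unity $\eta$ and for every $j\geq0$, one has $x_N\in\pi^j\cX_m$ for all but finitely many $N$.
\end{proposition}

\begin{proof}
Write $n_{c,\al}=n^0_{c,\al}+r_\al a_{c,\al}$ with $0\le n^0_{c,\al}<r_\al$. There are finitely many $\bn^0$, so we may fix one and consider only its contribution to $x_N$. Fixing $N$ then amounts to fixing the type $N'$ of $\ba=(a_{c,\al})$. We compute in $\Lambda=\cX_m/\pi^j\cX_m$, with the product $*$ in each tensor factor, and examine how each part of \eqref{e.parity} depends on $\ba$.

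{\em The coefficients.} Let $r=r_\al$. The ratio $C_\al^\sigma(n^0+ra)/C_\al^\sigma(n^0+r(a-1))$ is the product of $q_\al^{1-l}/(1-q_\al^{-\sigma l})$ over $r$ consecutive integers $l$, one of which is $ra$. Up to factors in $1+h\C[a][[h]]$, the denominator with $l=ra$ is $\sigma d_\al rah$, the other denominators multiply to $r$, and the numerators multiply to $(-1)^{r-1}$. A product of values at $1,\dots,a$ of an element of $1+h\C[a][[h]]$ is again of that form, as one sees by taking logarithms. Hence
\[
C_\al^\sigma(n^0+ra)\in\frac{(\sigma\kappa_\al)^a}{a!\,h^a}\,\C[a][[h]],\qquad \kappa_\al=\frac{(-1)^{r-1}}{d_\al r^2}.
\]

{\em The diagonal factors.} By \eqref{e.div}, $q^{Q(\bn)}=\xi^{Q(\bn^0)}e^{hQ(\bn)}$. Modulo $\pi^j$ this is a polynomial in $\ba$. By Lemma \ref{l.central}(c) and the binomial theorem, $\bigotimes K_{2\beta_i(\bn)}$ is also a polynomial in $\ba$, with coefficients in $\Lambda$.

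{\em The words.} Each pair $(c,\al)$ contributes two powers $g^{*n_{c,\al}}$, with $g=\tilde f_\al$ and $g=e_\al$. Share the factor $h^{-a_{c,\al}}$ equally between them. Each becomes $g^{*n^0_{c,\al}}*z^{*a_{c,\al}}$, with $z$ as in Lemma \ref{l.central}(b). Apply Lemma \ref{l.reorder}, with an ordering that brings together the copies of the same $z$ in the same tensor factor. For each $\bk$, the resulting monomial in the $z$'s depends on $\ba$ only through $N'$.

Altogether, there are finitely many polynomials $P_l\in\C[\ba]$, independent of $N'$, and elements $Z_l(N')\in\Lambda$, such that for balanced $\bn$,
\[
x(\bn)=\prod_{c,\al}\frac{\sigma_c^{a_{c,\al}}}{a_{c,\al}!}\ \sum_lP_l(\ba)\,Z_l(N')\qquad\text{in }\Lambda .
\]
It remains to show that, for any polynomial $P$, the sum of $P(\ba)\prod\sigma_c^{a_{c,\al}}/a_{c,\al}!$ over all $\ba$ of type $N'$ vanishes for almost all $N'$. We may take $P=\prod\binom{a_{c,\al}}{k_{c,\al}}$. Introduce variables $s_{i,i',\al}$, and write $s_{c,\al}=s_{i,i',\al}$ for $c\in C_{ii'}$. Our sums are the coefficients of
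\[
\sum_\ba P(\ba)\prod_{c,\al}\frac{(\sigma_cs_{c,\al})^{a_{c,\al}}}{a_{c,\al}!}
=\exp\Bigl(\sum_{c,\al}\sigma_cs_{c,\al}\Bigr)\prod_{c,\al}\frac{(\sigma_cs_{c,\al})^{k_{c,\al}}}{k_{c,\al}!}.
\]
By \eqref{e.lk} the exponential equals $1$, so the right hand side is a monomial.
\end{proof}

\section{Gaussian integrals}\label{s.gauss}

In this section we work at $\eta=1$, and show that $\cT_\pm$ are Gaussian averages of the quantum traces.

\subsection{The functionals $I_\pm$}
Let $\C[u]$ be the ring of polynomials in the vector $u=\pi(\lambda+\rho)$. Put $\cP^0=\C[u][[\pi]]$ and $\cP=\cP^0[\pi^{-1}]$. An element of the domain $\cP$ defines a $\K$-valued function of $\lambda\in X$, and is determined by its values on $X_+$. The group $W$ acts on $\cP$ through its linear action on $u$.

For $P\in\C[u]$, put $G_\pm(P)=(e^{\mp\nabla^2/2}P)(0)$, where $\nabla^2$ is the Laplacian. Extend $G_\pm$ to continuous $\K$-linear maps $\cP\to\K$. Then
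\begin{equation}\label{e.G}
G_\pm\bigl(q^{(\beta,\lambda+\rho)}\bigr)=q^{\mp(\beta,\beta)/2}.
\end{equation}
For $\gamma\in X$, let $\alt_\gamma(\lambda)=\sum_{w\in W}\sgn(w)\,q^{(w\gamma,\lambda+\rho)}$. Weyl's formulas give $\qd=\alt_\rho/\alt_\rho(0)$ and
\[
\alt_\gamma(0)=\prod_{\al\in\Phi_+}\bigl(v^{(\al,\gamma)}-v^{-(\al,\gamma)}\bigr).
\]
If $\gamma$ is regular, this is $h^t$ times a unit of $R$. By \eqref{e.G},
\begin{equation}\label{e.GAA}
G_\pm(\alt_\rho\alt_\gamma)=(\mp1)^t\,|W|\,q^{\mp((\rho,\rho)+(\gamma,\gamma))/2}\,\alt_\gamma(0).
\end{equation}
Define $I_\pm(\psi)=G_\pm(\qd\,\psi)/G_\pm(\qd^2)$. Then
\begin{equation}\label{e.I}
I_\pm(\alt_\gamma)=q^{\mp((\gamma,\gamma)-(\rho,\rho))/2}\,\alt_\gamma(0).
\end{equation}

Write $\tr(x)$ for the function $\lambda\mapsto\tr^\lambda(x)$. Call $K_{2\beta}$ {\em regular} if $\beta-\rho$ is regular. In that case Weyl's character formula, \eqref{e.I} and \eqref{e.T} give
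\begin{equation}\label{e.regular}
\tr(K_{2\beta})=\alt_{\beta-\rho}/\alt_{\beta-\rho}(0),\qquad I_\pm(\tr(K_{2\beta}))=\cT_\pm(K_{2\beta}).
\end{equation}

\subsection{Reduction to the Cartan part}
Let $\cN$ be the $\K$-span of the elements $uu'-q^{(\rho,|u'|)}u'u$ with homogeneous $u,u'\in U^\ev$. By \eqref{e.qtrace}, the forms $\tr^\lambda$ and $\cT_\pm$ vanish on $\cN$.

\begin{lemma}\label{l.reduce}
Let $k\ge1$. Modulo $\cN+(\cV^\ev\cap h^k\cU)$, every element of $\cV^\ev$ is an $R$-linear combination of regular $K_{2\beta}$.
\end{lemma}

\begin{proof}
Taking $u'=K_{2\beta}$ shows that even elements of nonzero weight lie in $\cN$. So consider an even element $w=yK_\gamma x$, with $y\in\cV^-$, $x\in\cV^+$ and $|x|=-|y|=\nu$. We use induction on $\nu$.

For any $\beta\in Y$, the element $yK_\gamma(1-K_{2\beta})^kx$ lies in $\cV^\ev\cap h^k\cU$. So we may replace $\gamma$ by the weights $\gamma+2j\beta$, $1\le j\le k$. Take for $\beta$ a large multiple of $2\rho$. This settles the case $\nu=0$, and for $\nu\ne0$ it lets us assume $(2\rho-\gamma,\nu)\ne0$.

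Modulo $\cN$ we have $w\equiv q^{(\rho,\nu)}xyK_\gamma$, that is,
\[
\bigl(1-v^{(2\rho-\gamma,\nu)}\bigr)\,w\equiv q^{(\rho,\nu)}(xy-yx)K_\gamma .
\]
The factor on the left is $h$ times a unit. All $r_\al$ equal $1$, so $xy-yx\in h\cV$ by Lemma \ref{l.central}(a). By \eqref{e.double}, the PBW expansion of $xy-yx$ involves only monomials $e^\bn$ of weight smaller than $\nu$. Divide by $h$ and apply the induction hypothesis.
\end{proof}

\begin{proposition}\label{p.gauss}
Let $x\in\cX$. Then $p(x)\in\cP^0$ and $\tr(x)\in\pi^{-t}\cP^0$. The function $\tr(x)$ is $W$-anti-invariant, and
\[
\cT_\pm(x)=I_\pm(\tr(x)).
\]
\end{proposition}

\begin{proof}
First let $x\in\cV^\ev$. Since $\tr^\lambda(h^k\cU)\subset h^kR$, Lemma \ref{l.reduce} and \eqref{e.regular} show that $\tr^\lambda(x)=\sum_j\pi^jP_j(\lambda+\rho)$, where $P_j$ is an anti-invariant polynomial of degree at most $j/2+t$.

If $x\in\pi^a\cV^\ev\cap\pi^{-a}\cU$, we therefore have $\deg P_j\le(j-a)/2+t$, and $P_j=0$ for $j<-a$. Hence $j-\deg P_j\ge(j+a)/2-t$. This bound is at least $-t$ and tends to infinity with $j$. So $\tr(x)\in\pi^{-t}\cP^0$. For $x\in\cV^\ev$, the function $p(x)$ is an $R$-linear combination of the $q^{(\beta,\lambda)}$. So the same argument applies to $p$, with $0$ in place of $t$.

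By what we have just shown and Proposition \ref{p.bound}, the linear form $\cT_\pm-I_\pm\circ\tr$ maps $\cX$ into $\pi^{-l}R$ for some $l$. It vanishes on $\cN$ and on the regular $K_{2\beta}$. Since $\cV^\ev\cap h^k\cU\subset\pi^k\cX$, Lemma \ref{l.reduce} shows that it maps $\cV^\ev$ into $\pi^{k-l}R$ for every $k$. Hence it is zero.
\end{proof}

\section{Recovering the WRT invariant}\label{s.spec}

In this section we pass from $J_L$ to the series \eqref{e.JM} one component at a time, and prove Theorem \ref{t.main}.

\subsection{Partial surgery}
For $0\le k\le m$ and $\lambda_1,\dots,\lambda_k\in X_+$, put
\[
J_k(\lambda_1,\dots,\lambda_k)=\sum_N(\tr^{\lambda_1}\ot\dots\ot\tr^{\lambda_k}\ot\cT_{\ve_{k+1}}\ot\dots\ot\cT_{\ve_m})(x_N).
\]
Thus $J_m=J_L$, and $J_0$ is the series \eqref{e.JM}.

\begin{proposition}\label{p.Jk}
The series $J_k(\lambda_1,\dots,\lambda_k)$ converges in $\hA$. Its expansion at $v=1$ is obtained from $J_L$ by applying $I_{\ve_i}$ in the variable $\lambda_i$ for each $i>k$. In particular, it does not depend on the braid or on the base points.
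\end{proposition}

\begin{proof}
The terms lie in $\cA$, by Lemma \ref{l.parity} and Proposition \ref{p.twist}. They tend to zero at each root of unity, by Propositions \ref{p.conv} and \ref{p.bound} and by \eqref{e.trbound}. So (H3) applies.

At $\eta=1$, Propositions \ref{p.conv} and \ref{p.gauss} show that \eqref{e.closed} converges in the version of $\cP$ with $m$ vector variables. We may thus apply the $I_{\ve_i}$ term by term, and Proposition \ref{p.gauss} gives the second statement. The third follows from (H1).
\end{proof}

\subsection{Specialization}
For $\mu\in X_+\cap Y$, let $\ch_\mu=\alt_{\mu+\rho}/\alt_\rho$ be the character of $V_\mu$, evaluated at $q^{\lambda+\rho}$. These functions form an $\cA$-basis of the $W$-invariant $\cA$-linear combinations of the $q^{(\beta,\lambda+\rho)}$, $\beta\in Y$. By \eqref{e.I},
\begin{equation}\label{e.Ich}
I_\pm(\qd\,\ch_\mu)=\theta_\mu^{\mp1}\qd(\mu)\in\cA .
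\end{equation}
Let $\ev_\eta$ be evaluation at a root of unity $v=\eta$. We call a pair of finitely supported functions $\omega_\pm\colon X_+\to\C$ {\em admissible at $\eta$} if
\begin{equation}\label{e.adm}
\sum_\lambda\omega_\pm(\lambda)\,\ev_\eta\bigl(\qd(\lambda)\ch_\mu(\lambda)\bigr)=\ev_\eta I_\pm(\qd\,\ch_\mu)\qquad\text{for all }\mu\in X_+\cap Y.
\end{equation}

\begin{proposition}\label{p.spec}
If $\omega_\pm$ is admissible at $\eta$, then
\[
\ev_\eta J_0=\sum_{\lambda_1,\dots,\lambda_m}\omega_{\ve_1}(\lambda_1)\cdots\omega_{\ve_m}(\lambda_m)\,\ev_\eta J_L(\lambda_1,\dots,\lambda_m).
\]
\end{proposition}

\begin{proof}
Fix $k\geq1$ and $\lambda_1,\dots,\lambda_{k-1}$, and omit these colors from the notation. It suffices to prove
\begin{equation}\label{e.step}
\ev_\eta J_{k-1}=\sum_\lambda\omega_{\ve_k}(\lambda)\,\ev_\eta J_k(\lambda).
\end{equation}
Choose the braid so that $L_k$ contains the leftmost bottom endpoint, and put
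\[
\varphi_N(\lambda)=(\tr^{\lambda_1}\ot\dots\ot\tr^{\lambda_{k-1}}\ot p^\lambda\ot\cT_{\ve_{k+1}}\ot\dots\ot\cT_{\ve_m})(x_N).
\]
This is an $\cA$-linear combination of the $q^{(\beta,\lambda+\rho)}$, $\beta\in Y$. So $\psi_N=\sum_{w\in W}w\varphi_N$ is an $\cA$-linear combination of the $\ch_\mu$.

First expand at $v=1$. Like \eqref{e.closed}, the series \eqref{e.open} converges in the $m$-variable version of $\cP$. Applying $I_{\ve_i}$ for $i>k$ gives $J_k=\qd\sum_N\varphi_N$ in $\cP$. Both $J_k$ and $\qd$ are anti-invariant, so $\sum_N\varphi_N$ is invariant. Since $J_{k-1}=I_{\ve_k}(J_k)$, we obtain
\begin{equation}\label{e.two}
|W|\,J_k(\lambda)=\sum_N\qd(\lambda)\psi_N(\lambda),\qquad
|W|\,J_{k-1}=\sum_NI_{\ve_k}(\qd\,\psi_N).
\end{equation}

We claim that, for each $\lambda\in X_+$, both series converge in $\hA$. Their terms lie in $\cA$, using \eqref{e.Ich} for the second. Now work at an arbitrary root of unity. The values $\psi_N(\lambda)$ tend to zero by Propositions \ref{p.conv} and \ref{p.bound} and by \eqref{e.trbound}. For the second series, note that
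\[
I_\pm(\qd\,\psi_N)=|W|\,G_\pm(\alt_\rho^2\varphi_N)/G_\pm(\alt_\rho^2),
\]
where $G_\pm$ is given by the algebraic rule \eqref{e.G}. The denominator is a fixed nonzero element of $\cA$. The function $\alt_\rho^2$ is an integer combination of the $q^{(\beta,\lambda+\rho)}$, $\beta\in Y$. So, by Lemma \ref{l.cartan}, the linear form $x\mapsto G_\pm(\alt_\rho^2\,p(x))$ maps $\cX$ to $R$. Hence the numerators tend to zero as well, and the claim follows from (H3).

By (H1), the identities \eqref{e.two} hold in $\hA$. After applying $\ev_\eta$, both series are finite sums, and \eqref{e.adm} gives \eqref{e.step}.
\end{proof}

\subsection{Descent from $v$ to $q$}
We use L\^e's integrality theorem \cite{Le1}, in the form given in \cite[Section 1.3]{Le2}: for any framed link and any colors $\lambda_i\in X_+\cap Y$, the product of its quantum invariant with $\prod_i\qd(\lambda_i)$ lies in $\Z[q^{\pm1}]$.

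\begin{proposition}\label{p.descent}
One has $J_0\in\Zqh$.
\end{proposition}

\begin{proof}
Let $\xi$ have large prime order $r$, and let $\eta$ be either square root of $\xi$. Choose a set $P\subset X_+\cap Y$ of representatives for $Y/rY$. Completing the square gives, for $\beta\in Y$,
\[
\sum_{\lambda\in P}\ev_\eta\bigl(\theta_\lambda^{\pm1}q^{(\beta,\lambda+\rho)}\bigr)=g_\pm\,\xi^{\mp(\beta,\beta)/2},
\qquad g_\pm=\sum_{\lambda\in P}\ev_\eta\theta_\lambda^{\pm1}.
\]
The Gauss sums $g_\pm$ are nonzero, because the inner product is nondegenerate on $Y/rY$. By \eqref{e.GAA}, neither $\alt_\rho(0)$ nor $G_\pm(\alt_\rho^2)$ vanishes at $\eta$. Comparing with \eqref{e.G}, we see that the functions
\[
\omega_\pm(\lambda)=\ev_\eta\bigl(\qd(\lambda)\theta_\lambda^{\pm1}\bigr)\Big/\sum_{\lambda'\in P}\ev_\eta\bigl(\qd(\lambda')^2\theta_{\lambda'}^{\pm1}\bigr)\qquad(\lambda\in P),
\]
extended by zero, are defined and admissible at $\eta$.

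By Proposition \ref{p.spec} and L\^e's theorem, $\ev_\eta J_0=\ev_{-\eta}J_0$. Write $J_0=J'+vJ''$ with $J',J''\in\Zqh$. Then $J''$ vanishes at all roots of unity of large prime order, so $J''=0$ by (H2).
\end{proof}

\subsection{Proof of Theorem \ref{t.main}}
Put $J_M=J_0$, which lies in $\Zqh$ by Proposition \ref{p.descent}. Let $\Omega=\sum c_\lambda V_\lambda$ be a strong Kirby color at $\zeta$, and let $\mu\in X_+\cap Y$.

Take the split union of $O_\mp$, colored by $V_\mu$, and $O_\pm$, colored by $\Omega$. Sliding the first component over the second gives a Hopf link with framings $0$ and $\pm1$. The $0$-framed Hopf link has invariant $\qd(\lambda)\ch_\mu(\lambda)$ \cite[Section 1.2]{Le2}. (Reversing an orientation replaces $V_\mu$ by its dual, which changes neither $\theta_\mu$ nor $\qd(\mu)$.) Invariance under the slide therefore reads
\[
\ev\sum_\lambda c_\lambda\theta_\lambda^{\pm1}\qd(\lambda)\ch_\mu(\lambda)=\ev\bigl(J_{O_\pm}(\Omega)\,\theta_\mu^{\mp1}\qd(\mu)\bigr).
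\]
By \eqref{e.Ich}, this says that the functions $\omega_\pm$ of \eqref{e.wrt} are admissible at $\eta=\zeta^D$. Proposition \ref{p.spec} now gives $J_M(\zeta^{2D})=\tau_M(\Omega)$. In particular, $J_M(\xi)=\tau_M^\g(\xi)$ for all $\xi\in\mathcal Z_\g$.

Since $\max d_\al\in\{1,2,3\}$, the set $\mathcal Z_\g$ contains infinitely many roots of unity of prime power order. By (H2), the values $\tau_M^\g(\xi)$ determine $J_M$. Hence $J_M$ is unique and depends only on $M$. \qed

\end{document}
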